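\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}

\title[The limiting distance of Teichm\"uller rays]
{A short proof of the limiting distance formula for pairs of Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Lyu, Miyachi and Qi computed the limit of the distance between two Teichm\"uller rays whose vertical foliations consist of cylinders and uniquely ergodic components. We give a short proof of their theorem that needs no sharp gluing of quasiconformal mappings. We follow the quadratic differentials of the Teichm\"uller mappings from one ray to the other. If they tend to zero on the limit surface, the length--area inequality bounds the limiting distance in terms of the ratios of the moduli. If they do not, the mappings converge to a Teichm\"uller mapping between components of the limit surfaces.
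\end{abstract}

\maketitle

\section{Introduction}

Fix a surface $S$ of genus $g$ with $n$ punctures, $3g-3+n\geq 1$, and equip its Teichm\"uller space $\T(S)$ with the Teichm\"uller metric $d_\T$. The comparison of geodesic rays in $\T(S)$ goes back to 1975, when Masur \cite{Mas75} found distinct Jenkins--Strebel rays from one point that stay a bounded distance apart.

In 1980, Masur \cite{Mas80} proved that rays with a common uniquely ergodic vertical foliation are asymptotic, provided that no saddle connections form a closed loop. By work of Ivanov \cite{Iva} and of Lenzhen and Masur \cite{LM}, two rays stay a bounded distance apart exactly when their vertical foliations are absolutely continuous. For Jenkins--Strebel rays, the limit of the distance was studied in moduli space by Farb and Masur \cite{FM} and determined in $\T(S)$ by Amano \cite{Ama1,Ama2}.

In 2025, Hu, Lyu, Miyachi and Qi extended the results of Masur and Amano as follows. Here $V(q)$ and $H(q)$ are the vertical and horizontal foliations of $q$. The limit surfaces $X_\infty$, $Y_\infty$ and their distance $d_{\overline\T}$ are recalled in \S\ref{sec:limit}.

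\begin{theorem}[{\cite[Theorem 1.1]{HLMQ}}]\label{main}
Let $X_t$ and $Y_t$ be the Teichm\"uller rays determined by unit norm quadratic differentials $q$ on $X$ and $q'$ on $Y$. Assume that $V(q)=\sum_{j=1}^N a_jG_j$ with $a_j>0$, and that each $G_j$ is a simple closed curve or a uniquely ergodic measure.
\begin{itemize}
\item[(i)] If $V(q')=\sum_{j=1}^N b_jG_j$ with all $b_j>0$, then
\[
\lim_{t\to\infty}d_\T(X_t,Y_t)=\max\left\{\frac12\log\max_{1\le j\le N}\Bigl\{\frac{m_j'}{m_j},\frac{m_j}{m_j'}\Bigr\},\ d_{\overline\T}(X_\infty,Y_\infty)\right\},
\]
where $m_j=a_j/i(G_j,H(q))$ and $m_j'=b_j/i(G_j,H(q'))$.
\item[(ii)] In every other case, $d_\T(X_t,Y_t)\to\infty$.
\end{itemize}
\end{theorem}

The rays are \emph{asymptotic} if $d_\T(X_t,Y_{t+s})\to0$ for some $s\in\mathbb R$.

\begin{corollary}[\cite{HLMQ}]\label{cor}
Rays as in Theorem \ref{main} are asymptotic if and only if they fall under {\rm(i)}, the ratio $m_j'/m_j$ does not depend on $j$, and $X_\infty=Y_\infty$.
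\end{corollary}

Our purpose is to give a simpler proof of Theorem \ref{main}. The main difficulty is the upper estimate. In \cite{HLMQ} it is obtained by building an almost extremal mapping $X_t\to Y_t$. A mapping away from the critical graph is constructed by interpolation on rectangles. It is then glued to the Teichm\"uller mapping $X_\infty\to Y_\infty$ with almost no loss of dilatation. Following Jiang and Qi \cite{JQ}, the gluing uses quasisymmetric extension, the frame mapping theorem, and a degenerating family of extremal problems on annuli.

We do not build an almost extremal mapping. We use one that is affine on rectangles, except on a set of bounded size where its dilatation is merely bounded. If the differentials of the Teichm\"uller mappings $X_t\to Y_t$ lose their mass on that set, the length--area inequality does not see it. If they keep some mass there, then the limit mapping, which the lower estimate requires anyway, is itself a Teichm\"uller mapping. This removes both the sharp interpolation and the whole gluing argument. Gromov--Hausdorff convergence and the theorems of \cite{Iva,LM} are not needed either.

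The alternative between degeneration and convergence is the idea behind Strebel's frame mapping theorem \cite{Str76}, and it appears in \cite{JQ,HLMQ} on the auxiliary annuli. Our point is to apply it to the rays themselves. The ergodic averaging in Lemma \ref{tiles} is Masur's \cite{Mas80}. Lemma \ref{compact} is a shortened form of the normal family argument of \cite{HLMQ}, from which we take the use of two crossing curves and an annulus of large modulus. Both lemmas are proved below. As in \cite{Ama1,HLMQ}, the lower estimate by the moduli is read off from results of Kerckhoff and Walsh.

The preprint \cite{LQ} states a formula for arbitrary rays that omits the term $d_{\overline\T}(X_\infty,Y_\infty)$. We do not use it, and the remark at the end shows that this term is necessary.

Section 2 collects background and Section 3 describes the limit surfaces. Section 4 constructs the comparison mappings. Section 5 contains the lower estimates and the proofs of Theorem \ref{main} and Corollary \ref{cor}.

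\section{Preliminaries}

\subsection{Teichm\"uller spaces}
A homeomorphism between marked surfaces \emph{preserves markings} if it is homotopic to the change of marking. We write $D_g$ for the pointwise dilatation of a quasiconformal mapping $g$, and $K(g)$ for its essential supremum. Then $e^{2d_\T(X,Y)}$ is the least value of $K(g)$ over marking-preserving $g:X\to Y$.

A \emph{Teichm\"uller mapping} has Beltrami coefficient $k\bar\varphi/|\varphi|$, where $0<k<1$ and $\varphi\ne0$ is an integrable holomorphic quadratic differential. We use Teichm\"uller's theorem together with the length--area inequality that proves its extremality statement (see \cite{GL}).

\begin{theorem}\label{teich}
Every homotopy class of quasiconformal mappings between hyperbolic Riemann surfaces of finite type contains a conformal mapping or a Teichm\"uller mapping. If $f$ is a Teichm\"uller mapping whose differential $\varphi$ has norm one, and $g$ is quasiconformal and homotopic to $f$, then
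\begin{equation}\label{LA}
K(f)\le\iint D_g\,|\varphi|\le K(g).
\end{equation}
\end{theorem}

We also use the standard convergence properties of quasiconformal mappings \cite[II.5, IV.5]{LV}. Let $F_n$ be $K_n$-quasiconformal embeddings of a domain into a compact part of a hyperbolic surface, with $K_n\to K<\infty$. Then a subsequence converges locally uniformly to a constant or to a $K$-quasiconformal embedding $F$. In the second case, if the Beltrami coefficients converge almost everywhere, their limit is the coefficient of $F$.

\subsection{Quadratic differentials and measured foliations}
See \cite{Str84,FLP} for this material. The \emph{singular points} of $q$ are its zeros and the punctures of $X$. Elsewhere there are flat coordinates $x+iy$, in which $V(q)$ has transverse measure $|dx|$. Let $\Gamma$ be the union of the singular points and the vertical saddle connections. A \emph{separatrix} is an infinite vertical ray issuing from a singular point. Adding the separatrices to $\Gamma$ gives an abstract metric graph $\widetilde\Gamma$.

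Each component of $X\setminus\Gamma$ is a cylinder or a minimal domain. A minimal domain contains a separatrix, which is dense in it. The hypothesis of Theorem \ref{main} says that the components $\Omega_1,\dots,\Omega_N$ carry the foliations $a_jG_j$, and that every transverse measure on a minimal $\Omega_j$ is a multiple of $|dx|$. We have
\begin{equation}\label{area}
\Area(\Omega_j)=a_j\,i(G_j,H(q)).
\end{equation}
Primes denote the corresponding objects for $q'$.

\subsection{Teichm\"uller rays}
We regard $X_t$ as the surface $X$ with the flat coordinates $e^{2t}x+iy$, and likewise for $Y_t$. Let $f_t:X_t\to Y_t$ be the marking-preserving conformal or Teichm\"uller mapping, and put
\[
K_t=K(f_t)=e^{2d_\T(X_t,Y_t)}.
\]
In case (i) we also put $c_j=b_j/a_j$ and $M=\max_j\{m_j'/m_j,\ m_j/m_j'\}$.

\section{The limit surfaces}\label{sec:limit}

\subsection{The half-plane surfaces}
The graph $\widetilde\Gamma$ is a ribbon graph whose sides are lines and circles. Attach a Euclidean half-plane to each line and a half-infinite cylinder to each circle, keeping the punctures of $X$ as punctures. The result is the \emph{limit surface} $X_\infty$ (see \cite{Gup,HLMQ}). It has one component for each component of $\Gamma$. The ends at infinite distance are poles of the flat structure, so every component is a Riemann surface of finite type.

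Write $(p,x)$ for the point of $X_\infty$ at horizontal distance $x\ge0$ from a point $p$ on a side of $\widetilde\Gamma$. Let $\iota_t(p,x)$ be the point of $X_t$ with the same description, so that
\[
\iota_t(p,x)=\iota_0(p,e^{-2t}x).
\]
Sufficiently short horizontal segments issuing from a compact part of $\widetilde\Gamma$ have disjoint interiors. Hence, on any bounded subset of $X_\infty$, the mapping $\iota_t$ is defined and is a locally isometric embedding for all large $t$. In particular it is conformal.

Up to isotopy, $\iota_t$ identifies a component $Z$ of $X_\infty$ with a regular neighborhood of a component of $\Gamma$. Each complementary region of that component of $\Gamma$ contains some $\Omega_j$, and so is not a disc. Therefore $Z$ is \emph{incompressible}: $\pi_1(Z)$ injects into $\pi_1(X)$.

\subsection{The distance between limit surfaces}\label{sec:mark}
Assume that we are in case (i). Stretching each $\Omega_j$ horizontally by $c_j$ turns $V(q)$ into a measured foliation equivalent to $V(q')$. Equivalent foliations differ by isotopies and Whitehead moves \cite{FLP}. A Whitehead move collapses or creates a saddle connection, and it agrees with a homeomorphism outside any given neighborhood of that arc. So there is a homeomorphism $h:X\setminus\Gamma\to Y\setminus\Gamma'$ with the following properties.
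\begin{itemize}
\item[(H1)] It maps $\Omega_j$ onto $\Omega_j'$, takes vertical leaves to vertical leaves, and multiplies $|dx|$ by $c_j$.
\item[(H2)] Outside any given neighborhood of $\Gamma$, it agrees with a marking-preserving homeomorphism $X\to Y$.
\end{itemize}

By (H2), regular neighborhoods of $\Gamma$ and $\Gamma'$ are isotopic in $S$. Thus each component $Z$ of $X_\infty$ is paired with a component $Z'$ of $Y_\infty$ marked by the same subsurface, and one defines
\[
d_{\overline\T}(X_\infty,Y_\infty)=\max_Z d_\T(Z,Z').
\]
We call $Z$ \emph{rigid} if it is a sphere with at most three punctures. A rigid component contributes $0$ and carries no nonzero integrable holomorphic quadratic differential. If $Z$ is not rigid, then $\pi_1(Z')$ is the group of a non-annular incompressible subsurface, so it is its own normalizer in $\pi_1(Y)$. Hence a homeomorphism $F:Z\to Z'$ preserves markings exactly when $\iota_t'\circ F$ and $f_t\circ\iota_t$ are homotopic on a compact core of $Z$.

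\section{Upper estimate of the dilatation}

Throughout this section we are in case (i). Let $\tau$ be a horizontal segment in a minimal domain. Cut the domain along $\tau$, and along the vertical segments that start at a singular point or an end of $\tau$ and stop on first reaching $\tau$ or a singular point. This leaves finitely many rectangles with horizontal sides on $\tau$ \cite[\S11]{Str84}, which we call the \emph{$\tau$-rectangles}. Once a segment has been chosen in each minimal domain, these rectangles and the cylinders $\Omega_j$ are called \emph{tiles}.

If every $h(\tau)$ is horizontal, then by (H1) the images $R'=h(R)$ of the tiles are the tiles of $Y$ for the segments $h(\tau)$. Let $\lambda_R$ be the length of the vertical leaves of $R'$ divided by that of the vertical leaves of $R$.

\begin{lemma}\label{tiles}
Given $\varepsilon>0$, we can choose $h$ and the segments $\tau$ so that every $h(\tau)$ is horizontal, the vertical sides of the tiles lie in $\widetilde\Gamma$, and
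\[
\max\{c_j/\lambda_R,\ \lambda_R/c_j\}\le M+\varepsilon\quad\text{for every tile }R\subset\Omega_j.
\]
\end{lemma}

\begin{proof}
Put $\lambda_j=\Area(\Omega_j')/(c_j\Area(\Omega_j))$. By \eqref{area}, $c_j/\lambda_j=m_j'/m_j$. So it suffices to make $\lambda_R$ close to $\lambda_j$. For a cylinder the two are equal.

In a minimal $\Omega_j$, take a point $p\notin\widetilde\Gamma$. After sliding $h$ along the leaves near $p$, we may assume that it maps a horizontal segment $\sigma$ centered at $p$ to a horizontal segment. Properties (H1) and (H2) persist. Let the $\sigma$-rectangles $P_k$ have widths $w_k$ and heights $\ell_k$, and let $h(P_k)$ have height $\ell_k'$. Choose $\tau\subset\sigma$ around $p$ with both ends on separatrices. Then the vertical sides of the $\tau$-rectangles lie in $\widetilde\Gamma$. If a generic vertical segment $\gamma$ joining the horizontal sides of a $\tau$-rectangle $R$ crosses $P_k$ exactly $n_k$ times, then
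\[
\lambda_R=\frac{\sum_k n_k\ell_k'}{\sum_k n_k\ell_k}.
\]

Let $\tau$ shrink to $p$, and choose $R$ arbitrarily at each stage. The leaf through $p$ is neither closed nor singular, so the length of $\gamma$ tends to infinity. Consider a weak limit of the uniform probability measures on $\gamma\cap\sigma$. It has no atoms: as $\Omega_j$ has no closed leaves, the return time to an interval on one side of a given point tends to infinity as the interval shrinks. It is invariant under holonomy, because sliding across $P_k$ matches the points of $\gamma$ on its two horizontal sides, with at most two exceptions. By unique ergodicity it is a multiple of $|dx|$. Hence $(n_k)$ converges projectively to $(w_k)$, and
\[
\lambda_R\longrightarrow\frac{\sum_k w_k\ell_k'}{\sum_k w_k\ell_k}=\lambda_j.\qedhere
\]
\end{proof}

The affine mappings between corresponding tiles need not fit together along the vertical sides. We repair this once, at time $0$ and with no estimate, and use a conformal copy of the same repair at all later times.

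\begin{lemma}\label{model}
For every $\varepsilon>0$ there are a bounded set $E\subset X_\infty$, a constant $B$, and marking-preserving $B$-quasiconformal mappings $g_t:X_t\to Y_t$, $t\ge0$, such that $D_{g_t}\le M+\varepsilon$ outside $\iota_t(E)$.
\end{lemma}

\begin{proof}
In this proof the punctures of $X$ and $Y$ are treated as marked points, fixed by all isotopies. Take the tiles of Lemma \ref{tiles}. For a tile $R\subset\Omega_j$, use flat coordinates on $R$ and $R'$ based at corresponding corners. For a cylinder, base them on corresponding boundary circles and lift $y$ to $\mathbb R$. Then $h(x,y)=(c_jx,v(x,y))$ with $v$ increasing in $y$. Put
\[
A_R(x,y)=(c_jx,\lambda_Ry).
\]
On the horizontal sides $A_R=h$, so these mappings agree along the segments $\tau$. Since $A_R$ commutes with horizontal scaling, its dilatation as a mapping from $X_t$ to $Y_t$ is at most $M+\varepsilon$ for all $t$.

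The union $\Lambda$ of the vertical sides is a compact neighborhood of $\Gamma$ in $\widetilde\Gamma$. Fix $w>0$ so small that the polygonal surface
\[
E=\{(p,x):p\in\Lambda,\ 0\le x\le w\}
\]
is embedded by $\iota_0$. Then $E_t=\iota_t(E)$ is the union of the strips of $X$-width $e^{-2t}w$ along the vertical sides of the tiles. Define $E'$ and $E_t'$ in the same way, using the width $c_jw$ in $\Omega_j'$. Thus $A_R$ maps $R\setminus E_t$ onto $R'\setminus E_t'$.

\emph{The mapping at time $0$.} By (H2), some marking-preserving homeomorphism $g$ equals $h$ outside the strips of width $w/2$. On each tile choose a continuous function $\chi(x)\in[0,1]$ that is $0$ on these strips and $1$ outside $E_0$. Where $\chi>0$, replace $g=h$ by $(1-\chi)h+\chi A_R$. This only reparametrizes each vertical leaf of the tile monotonically, and it changes nothing on the horizontal sides. So $g$ remains a homeomorphism, and scaling $\chi$ down to $0$ shows that it still preserves markings.

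Now $g=A_R$ on each $R\setminus E_0$. Hence $g$ restricts to a homeomorphism $E_0\to E_0'$ that is piecewise linear on the boundary. Such a homeomorphism of compact surfaces is isotopic, relative to the boundary and the marked points, to a piecewise linear one \cite[Appendix]{Eps}. After this isotopy $g$ is quasiconformal. Put $B=K(g)$.

\emph{The mapping at time $t$.} Let $G=(\iota_0')^{-1}\circ g\circ\iota_0:E\to E'$, and set
\[
g_t=\iota_t'\circ G\circ\iota_t^{-1}\ \text{ on }E_t,\qquad g_t=A_R\ \text{ on }R\setminus E_t.
\]
The first formula is $g|_{E_0}$ conjugated by the horizontal compression of the strips by $e^{-2t}$. The mappings $A_R$ commute with this compression, so the two formulas agree on $\partial E_t$, as they do for $t=0$. Thus $g_t$ is a homeomorphism. It depends continuously on $t$ and $g_0=g$, so it preserves markings. Since $\iota_t$ and $\iota_t'$ are conformal, its maximal dilatation on $E_t$ is $K(G)\le B$.
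\end{proof}

\section{Lower estimate and the limiting Teichm\"uller distance}

Let $\Ext_X(\mathcal F)$ be the extremal length of a measured foliation $\mathcal F$ on $X$.

\begin{theorem}[Kerckhoff \cite{Ker}]\label{ker}
$e^{2d_\T(X,Y)}=\sup_{\mathcal F\ne0}\Ext_Y(\mathcal F)/\Ext_X(\mathcal F)$.
\end{theorem}

\begin{theorem}[Walsh \cite{Wal}]\label{wal}
For any ray, write $V(q)=\sum a_jG_j$ with $a_j>0$ and with the $G_j$ distinct simple closed curves or ergodic measures. Then, for every $\mathcal F$,
\[
\lim_{t\to\infty}e^{-2t}\Ext_{X_t}(\mathcal F)=W_q(\mathcal F):=\sum_j m_j\,i(G_j,\mathcal F)^2.
\]
For a second ray, the supremum of $W_{q'}/W_q$, taken where the two do not both vanish, is $\max_j m_j'/m_j$ if $V(q')=\sum b_jG_j$ with $b_j\ge0$, and is $+\infty$ otherwise.
\end{theorem}

\begin{lemma}[cf.\ \cite{Ama1}]\label{moduli}
In case {\rm(i)}, $\liminf K_t\ge M$. In case {\rm(ii)}, $K_t\to\infty$.
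\end{lemma}

\begin{proof}
By Theorems \ref{ker} and \ref{wal}, $\liminf K_t$ is at least $\sup W_{q'}/W_q$, and by symmetry at least $\sup W_q/W_{q'}$. In case (i) the larger of these is $M$. If both are finite, then $V(q)$ and $V(q')$ have the same components up to scale, which is case (i).
\end{proof}

Return to case (i). Along a sequence $t_n\to\infty$ we abbreviate the subscript $t_n$ to $n$.

\begin{lemma}\label{compact}
Suppose that $K_n\to K<\infty$, and let $Z$ be a non-rigid component of $X_\infty$. Then a subsequence of $F_n=(\iota_n')^{-1}\circ f_n\circ\iota_n$ converges locally uniformly to a marking-preserving $K$-quasiconformal homeomorphism $F:Z\to Z'$.
\end{lemma}

\begin{proof}
Choose simple closed curves $\alpha,\beta\subset Z$ with $i(\alpha,\beta)>0$, and let $\beta'\subset Z'$ correspond to $\beta$. By incompressibility they also intersect essentially in $S$, so $f_n\iota_n(\alpha)$ meets $\iota_n'(\beta')$.

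Let $C\subset Z$ be a compact connected set containing $\alpha$. We first show that, for large $n$, $F_n$ is defined on $C$ and maps it into a fixed compact set. Take $\delta>0$ so small that the closed $\delta$-balls centered in $C$ are discs with compact union $U$. For large $n$, a homotopically nontrivial closed curve in $X_n$ that meets $\iota_n(C)$ has length at least $\delta$ inside $\iota_n(U)$. So every family of such curves has extremal length at least $\eta=\delta^2/\Area(U)$.

Around the punctures of $Z'$ take disjoint punctured discs that miss $\beta'$. In each take a round annulus of modulus $(K+1)/\eta$ surrounding the puncture. Let $C'$ be the compact core of $Z'$ that ends with these annuli. The concentric circles of one annulus, carried to $X_n$ by $f_n^{-1}\circ\iota_n'$, are homotopically nontrivial. They form a family of extremal length at most $K_n\eta/(K+1)<\eta$. So each annulus contains a circle whose image under $\iota_n'$ misses $f_n\iota_n(C)$. These images bound a subsurface of $\iota_n'(C')$ containing $\iota_n'(\beta')$. The connected set $f_n\iota_n(C)$ meets this subsurface and misses its boundary. Hence $f_n\iota_n(C)\subset\iota_n'(C')$, as required.

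Exhausting $Z$ by such sets $C$, we obtain a subsequence that converges locally uniformly to a mapping $F:Z\to Z'$. It is not constant, because $F_n(\alpha)$ is homotopically nontrivial. So $F$ is a $K$-quasiconformal embedding. It extends over the punctures to an embedding of closed surfaces, which must be a homeomorphism. As $Z$ and $Z'$ have equally many punctures, $F(Z)=Z'$. Finally, on a compact core $F$ is homotopic to $F_n$ for large $n$. So $F$ preserves markings, by \S\ref{sec:mark}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Part (ii) is contained in Lemma \ref{moduli}. In case (i), put $L=\exp\bigl(2d_{\overline\T}(X_\infty,Y_\infty)\bigr)$. By Lemma \ref{model}, $K_t$ is bounded. Let $K=\lim K_n$ be any of its limit points as $t\to\infty$. Lemmas \ref{moduli} and \ref{compact} give $K\ge\max\{M,L\}$. It remains to show that $K>M$ implies $K\le L$.

Suppose that $K>M$. Choose $\varepsilon>0$ with $M+\varepsilon<K$, and take $E$, $B$ and $g_t$ from Lemma \ref{model}. Since $K>1$, for large $n$ the mapping $f_n$ is a Teichm\"uller mapping. Let $\varphi_n$ be the pullback by $\iota_n$ of its unit norm differential. Inequality \eqref{LA}, applied to $f_n$ and $g_n$, gives
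\begin{equation}\label{key}
K_n\le M+\varepsilon+B\iint_E|\varphi_n|.
\end{equation}

On each bounded open subset of $X_\infty$, the $\varphi_n$ are eventually defined, holomorphic and of norm at most one. So a subsequence converges locally uniformly to a holomorphic quadratic differential $\varphi$ on $X_\infty$, which is integrable by Fatou's lemma. The convergence also holds in $L^1(E)$. Indeed, at a puncture $z=0$ inherited from $X$ the poles are at most simple, so $z\varphi_n(z)$ converges uniformly near $0$ by the maximum principle. Now \eqref{key} yields $\iint_E|\varphi|>0$.

Hence $\varphi\ne0$ on some component $Z$, which is therefore not rigid. Let $F=\lim F_n:Z\to Z'$ be given by Lemma \ref{compact}. Away from the zeros of $\varphi$, the Beltrami coefficients of the $F_n$ converge:
\[
\frac{K_n-1}{K_n+1}\,\frac{\bar\varphi_n}{|\varphi_n|}\longrightarrow\frac{K-1}{K+1}\,\frac{\bar\varphi}{|\varphi|}.
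\]
So $F$ is a marking-preserving Teichm\"uller mapping with dilatation $K$. By Theorem \ref{teich} it is extremal, and $K=e^{2d_\T(Z,Z')}\le L$.

Thus every limit point of $K_t$ equals $\max\{M,L\}$, which proves (i).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Moving the initial point from $Y$ to $Y_s$ multiplies every $m_j'$ by $e^{2s}$ and does not change the marked Riemann surface $Y_\infty$. By Theorem \ref{main}, $d_\T(X_t,Y_{t+s})\to0$ exactly when we are in case (i), $e^{2s}m_j'=m_j$ for all $j$, and $X_\infty=Y_\infty$.
\end{proof}

\begin{xrem}
The term $d_{\overline\T}(X_\infty,Y_\infty)$ cannot be dropped. By \cite[\S23]{Str84}, every twice-punctured torus is obtained by attaching two half-infinite cylinders of circumference $1$ to a graph. Cut both at height $1/2$ and glue the two new boundary circles. This gives a one-cylinder differential of modulus $1$ in genus two, whose limit surface is the given torus. Do this for two non-isomorphic tori, and mark the results so that the core curves agree. Then $M=1$, while $d_{\overline\T}(X_\infty,Y_\infty)>0$.
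\end{xrem}

\end{document}
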